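\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{T1}{Theorem 1}
\newtheorem*{C2}{Corollary 2}
\newtheorem*{T3}{Theorem 3}
\newtheorem*{C4}{Corollary 4}
\newtheorem*{C5}{Corollary 5}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\F}{\mathbb F}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\WW}{\mathbb W}
\newcommand{\Aut}{\mathrm{Aut}}
\title{The isomorphism problem for linear algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a field of characteristic $p>0$, possibly algebraically closed, containing an element $\theta$ transcendental over $\F_p$. We prove that no algorithm decides whether two linear algebraic groups, given by equations over $\F_p(\theta)$, are isomorphic over $K$. One group may be fixed while the other runs through a one-parameter family of unipotent groups of class two with $p^3$ components. The same family shows that the existence of a complement to a closed normal subgroup is undecidable.

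The main step is to show that systems of two-sided linear equations over the twisted polynomial ring $K\{\tau\}$ are undecidable. We also deduce undecidability results for the conjugacy of finite groups of automorphisms of a vector group, and for connected subgroups of a product of Witt groups.
\end{abstract}

\section{Introduction and results}

The subject of this paper is the isomorphism problem for linear algebraic groups. Suppose we are handed polynomial equations for two closed subgroups of $GL_n$ over an algebraically closed field $K$. {\it Is there an algorithm to tell whether they are isomorphic as algebraic groups?} As far as we know, this question has not been answered before. Its counterpart for varieties and commutative algebras is discussed in Poonen's survey \cite{Poo14}.

There are reasons to expect a positive answer. By elimination of quantifiers one can decide whether the two groups are conjugate in $GL_n$, and whether there is an isomorphism which, together with its inverse, has at most a given degree. So all that is missing is a bound on degrees. Connected reductive groups are classified by their root data. In characteristic $0$ a unipotent group is determined by its Lie algebra, and isomorphism of Lie algebras over $K$ is decidable. Even over $\mathbb Z$, the work of Grunewald and Segal \cite{GS80} (see also Sarkisyan \cite{Sar82}) decides isomorphism of finitely generated nilpotent groups and simultaneous conjugacy of matrices. In any characteristic, Cotner \cite[Thm 1.1]{Cot23} shows that the homomorphisms from $G$ to another algebraic group are parameterised by a scheme, provided $G^\circ$ does not map onto the additive group $\Ga$.

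We show that the answer is nevertheless negative, in every characteristic $p>0$. Put $k=\F_p(\theta)$, with $\theta$ an indeterminate. By a {\it linear algebraic group} we mean a smooth closed subgroup of some $GL_n$, not necessarily connected. A {\it complement} to a closed normal subgroup $N$ of $G$ is a closed subgroup $H$ such that $H\to G/N$ is an isomorphism of algebraic groups. For $m\geq 0$ write
\[c_m=\theta^{\,p^{2^m}}\in k.\]

\begin{T1} Let $S$ be a recursively enumerable set of natural numbers. There are an integer $d$ and, for each $c\in k$, a linear algebraic $k$-group $G_c\leq GL_{3d+1}$ with a closed connected normal subgroup $N_c$, such that the following hold.

{\rm (A).} Equations for $G_c$ and $N_c$ can be computed from $c$. The group $G_c$ is unipotent of nilpotency class two, with $G_c^\circ\cong\Ga^{2d}$ and $G_c/G_c^\circ\cong(\mathbb Z/p)^3$.

{\rm (B).} Let $K$ be any field containing $k$, and let $c=c_m$. Then the following are equivalent:
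\begin{enumerate}
\item $m\in S$;
\item $N_c$ has a complement in $G_c$ defined over $K$;
\item $G_c$ is isomorphic to $G_0$ over $K$.
\end{enumerate}
\end{T1}

Taking $S$ non-recursive gives the answer to our question.

\begin{C2} Let $K$ be any field containing $k$. There is no algorithm which decides whether a linear algebraic group given by equations over $k$ is isomorphic over $K$ to a certain fixed group. Nor is there an algorithm which decides whether a given closed normal $k$-subgroup of such a group has a complement over $K$.
\end{C2}

In particular, isomorphism of finitely generated commutative Hopf algebras is undecidable. All the groups $G_c$ have the same underlying variety, namely $p^3$ copies of affine $2d$-space. So the difficulty lies entirely in the group law, and is independent of the isomorphism problem for varieties.

Theorem 1 rests on a result about the endomorphism ring of $\Ga$. This is the twisted polynomial ring $K\{\tau\}$, in which $\tau x=x^p\tau$ for $x\in K$. Eggink \cite{Egg24} has shown that {\it polynomial} equations over $K\{\tau\}$ are undecidable, by using the Carlitz module to import Denef's theorem \cite{Den79} on $\F_p[\theta]$. Boege and Yashfe \cite{BY26} likewise use endomorphisms of one-dimensional groups to encode Diophantine equations in algebraic matroids. Those arguments multiply unknowns together. To produce isomorphism problems we need equations which are {\it linear} in the unknowns.

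\begin{T3} Let $S$ be a recursively enumerable set of natural numbers. There is a finite system of equations
\[\sum_{i=1}^n a_{\alpha i}X_i=Y_{j(\alpha)}\,b_\alpha+\epsilon_\alpha c\qquad(1\leq\alpha\leq e)\tag{$E_c$}\]
in unknowns $X_1,\dots,X_n,Y_1,\dots,Y_r$, with $a_{\alpha i},b_\alpha\in k\{\tau\}$ of degree at most $1$ and $\epsilon_\alpha\in\{0,1\}$, having the following property. For each field $K$ containing $k$ and $c=c_m$, the system has a solution in $K\{\tau\}$ if and only if $m\in S$.
\end{T3}

By way of contrast, the theory of $\F_p[\theta]$ with addition, multiplication by $\theta$ and the Frobenius map is decidable, by Pheidas and Zahidi \cite{PZ04}; see also \cite{CKP21}. What changes the picture here is that several polynomial subrings of $k$ are available at the same time.

We record two further consequences. The first concerns $GL_n(K\{\tau\})=\Aut(\Ga^n)$.

\begin{C4} Let $K$ be any field containing $k$. For suitable fixed $n$, each of the following is undecidable for matrices with entries in $k\{\tau\}$:
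\begin{enumerate}
\item whether two pairs of $n\times n$ matrices are simultaneously conjugate under $GL_n(K\{\tau\})$;
\item whether two elementary abelian subgroups of order $p^3$ are conjugate in $GL_n(K\{\tau\})$.
\end{enumerate}
\end{C4}

The second involves only connected commutative groups.

\begin{C5} Let $K$ be an algebraically closed field containing $k$. There is a product $G$ of groups of truncated Witt vectors, with a closed connected subgroup $H_0$, for which it is undecidable whether a given closed connected $k$-subgroup of $G$ is the image of $H_0$ under an automorphism of the algebraic group $G$ over $K$.
\end{C5}

The groups in Theorem 1 are disconnected, and their equations involve $\theta$. We do not decide the isomorphism problem restricted to connected groups, or to groups defined over $\overline{\F}_p$.

\section{Overview}

After some preliminaries in \S\ref{general}, the proof has three stages.

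In \S\ref{additive} we work in the field $k$. We allow $k$-linear equations, the Frobenius map, and conditions of the form $x\in\F_p[u]$, and we show that these can simulate a machine with two counters. The first counter is raised by the Frobenius map $\sigma$. For the second we need an operator which commutes with $\sigma$, and this is the main point of the paper. We take a Laurent polynomial $f$ with a simple pole at $0$ and a multiple pole at $\infty$. A polynomial in $f$ is determined up to a constant by its polar part at $0$, and our operator sends this to its polar part at $\infty$. With the right choice of $f$, both counters can be tested for zero.

In \S\ref{linear} we lift these conditions to $K\{\tau\}$. The constant terms of the elements commuting with $u+\tau$ make up exactly the ring $\F_p[u]$, and commuting with a fixed element is a linear condition. This gives Theorem 3.

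In \S\ref{groups} we read the system $(E_c)$ as the condition for an extension of vector groups with operators to split. We arrange that the middle term of the extension can be isomorphic to that of the split extension only if it does split. We then reduce to two operators and let a finite group act through them, which gives Theorem 1. The corollaries are proved in \S\ref{cors}.

\section{General theory}\label{general}

\subsection{Notation}

Throughout, $K$ is an arbitrary field containing $k=\F_p(\theta)$, and $R=K\{\tau\}$. An element of $R$ is written uniquely as $X=\sum x_i\tau^i$ with $x_i\in K$, and acts on $\Ga$ by $z\mapsto\sum x_iz^{p^i}$. Its {\it degree} is its degree in $\tau$. The constant term $\partial X=x_0$ defines a ring homomorphism $\partial:R\to K$.

A {\it vector group} is a group $\Ga^n$, whose elements we regard as columns. The $K$-homomorphisms $\Ga^n\to\Ga^m$ are the $m\times n$ matrices over $R$, and composition is matrix multiplication. Formulas written on elements are to be read as identities of morphisms.

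We fix a recursively enumerable set $S$ once and for all.

\subsection{Twisted polynomials}

Part (iii) of the next lemma is the familiar description of the endomorphisms of the Carlitz module, which is also the starting point of \cite{Egg24}.

\begin{lemma}\label{twisted} Let $X,X'\in R$ and $u\in K$.
\begin{enumerate}
\item $\partial X=0$ if and only if $X\in R\tau$.
\item If $\tau X=X'\tau$ then $\partial X'=(\partial X)^p$.
\item The centraliser of $u+\tau$ in $R$ is $\F_p[u+\tau]$. Its image under $\partial$ is $\F_p[u]$.
\end{enumerate}
\end{lemma}
\begin{proof} Part (i) is clear, and (ii) follows by comparing coefficients of $\tau$. For (iii), let $X$ commute with $u+\tau$ and have leading term $x_n\tau^n$. The coefficients of $\tau^{n+1}$ in $(u+\tau)X$ and $X(u+\tau)$ are $x_n^p$ and $x_n$, so $x_n\in\F_p$. Then $X-x_n(u+\tau)^n$ commutes with $u+\tau$ and has smaller degree. Induction gives the first assertion, and the second follows as $\partial(u+\tau)=u$.
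\end{proof}

\subsection{Minsky machines}

A {\it Minsky machine} has states $0,1,\dots,t$ and two counters, each holding a non-negative integer. A {\it configuration} is a triple $(q;a,b)$, listing the state and the two counters. Each state $q\neq0$ carries exactly one instruction, which refers to one of the counters and has one of two forms:
\begin{itemize}
\item {\it increment}: add $1$ to the counter and go to state $q'$;
\item {\it test}: if the counter is zero, go to state $q'$; otherwise subtract $1$ from it and go to state $q''$.
\end{itemize}
So every configuration with $q\neq 0$ has a unique successor. A configuration {\it halts} if repeatedly taking successors leads to state $0$.

\begin{prop}[{\cite{Min61}; see also \cite{Sap15}}]\label{minsky} There is a Minsky machine for which the configuration $(1;2^m,0)$ halts if and only if $m\in S$.
\end{prop}

\section{Additive systems over $\F_p(\theta)$}\label{additive}

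\subsection{Definable sets}

\begin{defn}\label{addsys} An {\it additive system} in the unknowns $x_1,\dots,x_n$ is a finite list of conditions, each of one of the forms
\begin{itemize}
\item[(a)] $\sum_i a_ix_i=0$, where $a_i\in k$;
\item[(b)] $x_i=x_j^p$;
\item[(c)] $x_i\in\F_p[u]$, where $u\in k$.
\end{itemize}
A subset $D$ of $k^s$ is {\it definable} if there is an additive system with $n\geq s$ such that, for every field $K\supseteq k$, the projection of its set of solutions in $K^n$ to the first $s$ coordinates is $D$.
\end{defn}

By adding unknowns, one sees that products and intersections of definable sets are definable, as are their images under $k$-linear maps. In particular, sums and projections of definable sets are definable.

The following $\F_p$-subspaces of $k$ are therefore definable:
\[V=\theta\,\F_p[\theta],\qquad V^-=\theta^{-1}\F_p[\theta^{-1}],\qquad V_q=\sum_{0<i<q}\theta^i\,\F_p[\theta^q]\quad(q\geq2).\]
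The space $V_q$ is spanned by the $\theta^n$ with $n>0$ and $q\nmid n$. Let $\sigma:V\to V$ be the $\F_p$-linear map $v\mapsto v^p$. Its graph is definable.

\subsection{A second operator}

Set
\[\ell=2p-1,\qquad f=\theta^{\ell}+\theta^{-1}.\]
Each $g\in\F_p[\theta,\theta^{-1}]$ can be written uniquely as $g=g_+(\theta)+g_0+g_-(\theta^{-1})$, with $g_\pm\in V$ and $g_0\in\F_p$. For $n\geq 1$ we have
\begin{equation}\label{fn} f^n=\sum_{i=0}^n\binom ni\theta^{2pi-n}.\end{equation}
Thus $(f^n)_-$ has degree $n$ and $(f^n)_+$ has degree $\ell n$. It follows that $g\mapsto g_-$ is a bijection from $f\,\F_p[f]$ to $V$. So we may define an $\F_p$-linear map $\omega:V\to V$ by
\[\omega(g_-)=g_+\qquad(g\in f\,\F_p[f]).\]

\begin{lemma}\label{omega} The map $\omega$ has the following properties:
\begin{enumerate}
\item $\deg\omega(v)=\ell\deg v$ for all non-zero $v\in V$;
\item $\omega\sigma=\sigma\omega$;
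\item $\omega(V_p)\subseteq V_p$;
\item the graph of $\omega$ is definable.
\end{enumerate}
\end{lemma}
\begin{proof} If $g\in f\,\F_p[f]$ has degree $n$ as a polynomial in $f$, then $g_-$ and $g_+$ have degrees $n$ and $\ell n$. This is (i). Also $g^p\in f\,\F_p[f]$ and $(g^p)_\pm=(g_\pm)^p$, which gives (ii).

Every exponent in (\ref{fn}) is congruent to $-n$ modulo $p$. So if $p\nmid n$, both $(f^n)_-$ and $(f^n)_+$ lie in $V_p$. The elements $(f^n)_-$ with $p\nmid n$ span $V_p$, since they have all the degrees which occur in $V_p$. This proves (iii).

For (iv), let $v,w\in V$. We show that $w=\omega(v)$ if and only if there is some $v'\in V^-$ with
\[v+v'\in\F_p[\theta+\theta^{-1}]\qquad\text{and}\qquad w+v'\in\F_p[f].\]
By induction on degree, $\F_p[\theta+\theta^{-1}]$ consists of all Laurent polynomials fixed by $\theta\mapsto\theta^{-1}$. So the first condition says exactly that $v'=v(\theta^{-1})$. The second then says that $w(\theta)+v(\theta^{-1})$ differs by a constant from some $g\in f\,\F_p[f]$; that is, $g_-=v$ and $g_+=w$ for some such $g$.
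\end{proof}

Let $I$ be the set of positive integers divisible by neither $p$ nor $\ell$. For $a,b\geq0$ and $n\in I$, put
\[e_{a,b,n}=\sigma^a\omega^b(\theta^n).\]

\begin{lemma}\label{basis} The $e_{a,b,n}$ form an $\F_p$-basis of $V$, with $\sigma e_{a,b,n}=e_{a+1,b,n}$ and $\omega e_{a,b,n}=e_{a,b+1,n}$. Those with $a=0$ form a basis of $V_p$, and those with $b=0$ form a basis of $V_\ell$.
\end{lemma}
\begin{proof} By \ref{omega}(i), $e_{a,b,n}$ has degree $p^a\ell^bn$. As $p$ and $\ell$ are coprime, each positive integer has this form in exactly one way. So we have a basis, and the two formulas follow from \ref{omega}(ii). The $e_{0,b,n}$ lie in $V_p$ by \ref{omega}(iii), and their degrees are all the positive integers prime to $p$; hence they span $V_p$. Lastly, the $e_{a,0,n}=\theta^{p^an}$ are precisely the monomials which span $V_\ell$.
\end{proof}

\subsection{Simulating a machine}

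We now impose the instructions of a machine as linear relations, in the manner usual for word problems (see \cite{Sap15}).

\begin{prop}\label{lambda} There is a definable subset $\Lambda$ of $k$ such that $c_m\in\Lambda$ if and only if $m\in S$.
\end{prop}
\begin{proof} Take the machine of \ref{minsky}, with states $0,\dots,t$. For $v\in V$, let $v[q]\in V^{t+1}$ be the vector with $v$ in position $q$ and zeros elsewhere. Put $J_0=\{v[0]:v\in V\}$. For $q\neq0$, let $(\eta,V')$ be $(\sigma,V_p)$ or $(\omega,V_\ell)$, according as the instruction at $q$ refers to the first or the second counter. If the instruction is an increment, put
\[J_q=\{v[q]-(\eta v)[q']:v\in V\}.\]
If it is a test, put
\[J_q=\{v[q]-v[q']:v\in V'\}+\{(\eta v)[q]-v[q'']:v\in V\}.\]
Let $J=\sum_qJ_q$ and $\Lambda=\{v\in V:v[1]\in J\}$. By \ref{omega}(iv) and the remarks following \ref{addsys}, the sets $J_q$, $J$ and $\Lambda$ are all definable.

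For a configuration $\kappa=(q;a,b)$ and $n\in I$, write $\langle\kappa,n\rangle=e_{a,b,n}[q]$. By \ref{basis} these vectors form a basis of $V^{t+1}$, and $J$ is spanned over $\F_p$ by
\begin{itemize}
\item the vectors $\langle\kappa,n\rangle$ where $\kappa$ has state $0$; and
\item the vectors $\langle\kappa,n\rangle-\langle\kappa',n\rangle$ where $\kappa'$ is the successor of $\kappa$.
\end{itemize}

\begin{claim} The vector $\langle\kappa,n\rangle$ lies in $J$ if and only if $\kappa$ halts.\end{claim}
{\it Proof of claim:} If $\kappa$ halts, add up the spanning vectors along its computation. For the converse, define a linear form on $V^{t+1}$ by sending each basis vector to $0$ if its configuration halts, and to $1$ otherwise. A configuration with state $0$ halts, and any other halts if and only if its successor does. So the form vanishes on $J$, and the claim follows.

Now $c_m=e_{2^m,0,1}$. Hence $c_m\in\Lambda$ if and only if $(1;2^m,0)$ halts, which is to say that $m\in S$.
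\end{proof}

We keep this set $\Lambda$ for the rest of the paper.

\section{Linear equations in twisted polynomials: Proof of Theorem 3}\label{linear}

In view of \ref{lambda}, Theorem 3 is a consequence of the following.

\begin{prop}\label{system} There is a system $(E_c)$ of the form described in Theorem 3 such that, for every $K\supseteq k$ and every $c\in k$, it has a solution in $R$ if and only if $c\in\Lambda$.
\end{prop}
\begin{proof} Take an additive system in $x_1,\dots,x_n$ which defines $\Lambda$. We can introduce copies of an unknown, tied to it by conditions of type (a). So we may assume that each unknown occurs at most once in all the conditions of types (b) and (c) together.

Take an unknown $X_i$ for each $x_i$. For each condition take a separate further unknown $Y$, and write down the equations in the table.
\begin{center}
\begin{tabular}{|c|l|l|}\hline
Type & Condition & Equations\\\hline
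(a) & $\sum a_ix_i=0$ & $\sum a_iX_i=Y\tau$\\
(b) & $x_i=x_j^p$ & $X_i=Y,\quad \tau X_j=Y\tau$\\
(c) & $x_i\in\F_p[u]$ & $X_i=Y,\quad (u+\tau)X_i=Y(u+\tau)$\\\hline
\end{tabular}
\end{center}
With one more new unknown $Y$, add the equation $X_1=Y\tau+c$. The resulting system has the required form.

Given a solution in $R$, Lemma \ref{twisted} shows that the $x_i=\partial X_i$ solve the additive system, with $x_1=c$. So $c\in\Lambda$.

Conversely, let $(x_i)$ solve the additive system, with $x_1=c$. If $x_i$ occurs in a condition $x_i\in\F_p[u]$, write $x_i=h(u)$ for a polynomial $h$ over $\F_p$, and put $X_i=h(u+\tau)$. For all other $i$ put $X_i=x_i$. The equations of types (b) and (c) then hold with $Y=X_i$. Since $\partial X_i=x_i$ for all $i$, each remaining equation can be solved for its own unknown $Y$, by \ref{twisted}(i).
\end{proof}

From now on $X$ denotes the column $(X_1,\dots,X_n)$ and $a_\alpha$ the row $(a_{\alpha1},\dots,a_{\alpha n})$, so that $(E_c)$ reads
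\[a_\alpha X=Y_{j(\alpha)}b_\alpha+\epsilon_\alpha c\qquad(1\leq\alpha\leq e).\]

\section{Extensions of vector groups: Proof of Theorem 1}\label{groups}

\subsection{Vector groups with operators}

The link between two-sided linear equations and conjugacy of block triangular matrices goes back, over fields, to Roth \cite{Rot52}. Over $R$ we build it into the construction.

\begin{defn} A {\it triangular family} consists of a product $W=U\times Q$ of two vector groups, together with endomorphisms
\[T_i(c)=\begin{pmatrix}A_i&cC_i\\0&B_i\end{pmatrix}\qquad(1\leq i\leq s,\ c\in k).\]
Here $A_i$ and $B_i$ are matrices over $k\{\tau\}$ with entries of degree at most $1$, $C_i$ is a matrix over $\F_p$, and none of these depends on $c$. The family {\it detects} $\Lambda$ if the following hold for all $K\supseteq k$ and all $c\in k$.
\begin{itemize}
\item[(D1)] If $c\in\Lambda$, there is a $K$-homomorphism $Z:Q\to U$ whose graph is stable under every $T_i(c)$; equivalently, $A_iZ+cC_i=ZB_i$ for all $i$.
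\item[(D2)] If some $K$-automorphism $g$ of $W$ satisfies $gT_i(0)=T_i(c)g$ for all $i$, then $c\in\Lambda$.
\end{itemize}
\end{defn}

In the situation of (D1), we have
\begin{equation}\label{conj} g_ZT_i(0)=T_i(c)g_Z\ \text{ for all } i,\qquad\text{where } g_Z=\begin{pmatrix}1&Z\\0&1\end{pmatrix}.\end{equation}
So for a family which detects $\Lambda$, the converse of (D2) also holds.

\begin{lemma}\label{many} There is a triangular family which detects $\Lambda$.
\end{lemma}
\begin{proof} Put $W_0=\Ga^n\times\Ga$, and $W_j=\Ga\times\Ga$ for $1\leq j\leq r$. In each case write elements as $(x,z)$ with $z\in\Ga$. For $0\leq j\leq r$ put $W_j'=\Ga$, and let $W$ be the product of all the $W_j$ and $W_j'$. We take the following endomorphisms of $W$, each being zero on the factors not mentioned:
\begin{itemize}
\item the identity map of $W_j$, and that of $W_j'$, for each $j$;
\item the map $\pi_j:W_j\to W_j'$, $(x,z)\mapsto z$, for each $j$;
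\item the map $F_\alpha(c):W_0\to W_{j(\alpha)}$, $(x,z)\mapsto(a_\alpha x-\epsilon_\alpha cz,\ b_\alpha z)$, for each $\alpha$.
\end{itemize}
This is a triangular family, with $U$ given by the coordinates $x$ and $Q$ by all the others.

If $c\in\Lambda$, take a solution of $(E_c)$, by \ref{system}. Form the product of the subgroup $\{(Xz,z)\}$ of $W_0$, the subgroups $\{(Y_jz,z)\}$ of the other $W_j$, and all the $W_j'$. This is the graph of a homomorphism $Q\to U$. It is plainly stable under the first two kinds of operator. It is stable under the third because
\[F_\alpha(c)(Xz,z)=(Y_{j(\alpha)}b_\alpha z,\ b_\alpha z).\]
This proves (D1).

Now let $g$ be as in (D2). The operators of the first kind force $g$ to be a product of automorphisms $g_j$ of $W_j$ and $q_j$ of $W_j'$. From $\pi_jg_j=q_j\pi_j$ we get $g_j(0,z)=(y_jz,q_jz)$, for some $y_0\in R^n$ and $y_1,\dots,y_r\in R$. Fix $\alpha$ and write $j=j(\alpha)$. Evaluating $g_jF_\alpha(0)=F_\alpha(c)g_0$ at $(0,z)$ gives
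\[y_jb_\alpha=a_\alpha y_0-\epsilon_\alpha cq_0,\qquad q_jb_\alpha=b_\alpha q_0.\]
The $q_j$ are units of $R$, so we may put $X=y_0q_0^{-1}$ and $Y_j=y_jq_j^{-1}$. Then
\[Y_jb_\alpha=y_jb_\alpha q_0^{-1}=a_\alpha X-\epsilon_\alpha c.\]
Thus $(E_c)$ has a solution, and $c\in\Lambda$ by \ref{system}.
\end{proof}

The next reduction is a standard one from the theory of wild matrix problems; compare \cite{GP69}.

\begin{lemma}\label{two} There is a triangular family which detects $\Lambda$ and consists of two nilpotent operators $P$ and $P'(c)$, the first of which is independent of $c$.
\end{lemma}
\begin{proof} Let $T_1(c),\dots,T_s(c)$ be the family of \ref{many}. On $W^{s+2}$ define
\begin{align*}
P(w_1,\dots,w_{s+2})&=(w_2,\dots,w_{s+2},0),\\
P'(c)(w_1,\dots,w_{s+2})&=(0,\ w_1,\ w_2+T_1(c)w_1,\ \dots,\ w_{s+1}+T_s(c)w_s).
\end{align*}
Both are nilpotent, and they form a triangular family for the decomposition $U^{s+2}\times Q^{s+2}$. If a graph $L\leq W$ is stable under the $T_i(c)$, then $L^{s+2}$ is stable under $P$ and $P'(c)$. This gives (D1).

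For (D2), let $g$ be an automorphism with $gP=Pg$ and $gP'(0)=P'(c)g$. Regard $g$ as a matrix of endomorphisms of $W$. The first equation says that its $(i,j)$ entry is zero for $j<i$, and is of the form $g_{j-i}$ for $j\geq i$. Since $P'(0)$ kills the last factor of $W^{s+2}$, the operator $P'(c)$ kills the last column $(g_{s+1},\dots,g_1,g_0)$ of $g$. Reading off coordinates in turn gives $g_{s+1}=\dots=g_1=0$. So $g$ is diagonal and $g_0$ is an automorphism. The $(i+2,i)$ entry of the second equation is now $g_0T_i(0)=T_i(c)g_0$, and therefore $c\in\Lambda$.
\end{proof}

Let $d_0$ be the size of these two matrices. From here on, $\Ga^{d_0}=U\times Q$ denotes the decomposition belonging to the family of \ref{two}.

\subsection{Controlling the component group}

Let $\Gamma=\F_p^3$, which will be the component group of $G_c$. An isomorphism $G_0\to G_c$ might act non-trivially on $\Gamma$, and so mix up our operators. We prevent this by adding some diagonal blocks.

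For $\gamma=(\gamma_0,\gamma_1,\gamma_2)\in\Gamma$ put
\[\lambda_1(\gamma)=\gamma_0+\gamma_1,\qquad\lambda_2(\gamma)=\gamma_0+\gamma_2,\qquad\lambda_3(\gamma)=\gamma_0+\gamma_1+\gamma_2.\]
These forms are a basis of the dual of $\Gamma$. When $p$ is odd we also use $\lambda_4=\lambda_1-\lambda_2+\lambda_3$, so that $\lambda_4(\gamma)=\gamma_0+2\gamma_1$. Define block diagonal matrices
\[M_\gamma(c)=\bigl(\gamma_0I_{d_0}+\gamma_1P+\gamma_2P'(c)\bigr)\ \oplus\ \bigoplus_j\lambda_j(\gamma)\,I_{2^j(d_0+1)},\]
and let $d$ be their size. The map $\gamma\mapsto M_\gamma(c)$ is additive and injective, and $M_{(1,0,0)}(c)$ is the identity.

\begin{lemma}\label{rigid} Suppose that $g,h\in GL_d(R)$ and $\phi\in GL_3(\F_p)$ satisfy
\[hM_\gamma(0)=M_{\phi\gamma}(c)g\qquad\text{for all }\gamma\in\Gamma.\]
Then $c\in\Lambda$.
\end{lemma}
\begin{proof} The image of the homomorphism $M_\gamma(c)$ has dimension
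\[\delta+(d_0+1)\sum_{j:\ \lambda_j(\gamma)\neq0}2^j\]
for some $\delta$ with $0\leq\delta\leq d_0$. This number determines the set of $j$ with $\lambda_j(\gamma)\neq0$. The images of $M_\gamma(0)$ and $M_{\phi\gamma}(c)$ have equal dimensions, so $\lambda_j$ and $\lambda_j\phi$ have the same kernel. Hence $\lambda_j\phi=\nu_j\lambda_j$ with $\nu_j\in\F_p^\times$. If $p=2$, every $\nu_j$ is $1$. If $p$ is odd, the relation $\lambda_4=\lambda_1-\lambda_2+\lambda_3$ forces the $\nu_j$ to be equal. In either case $\phi$ is a scalar $\nu$.

Taking $\gamma=(1,0,0)$ gives $h=\nu g$. Taking $\gamma=(0,1,0)$ and $(0,0,1)$ then gives
\[g\,(P\oplus D)=(P\oplus D)\,g,\qquad g\,(P'(0)\oplus D')=(P'(c)\oplus D')\,g.\]
Here $D$ and $D'$ are diagonal matrices over $\F_p$, and there is no diagonal position at which both vanish.

Write $g=(g_{ij})$ as a $2\times2$ block matrix accordingly. Then $g_{21}P=Dg_{21}$ and $g_{21}P'(0)=D'g_{21}$. As $P$ and $P'(0)$ are nilpotent, high powers of both $D$ and $D'$ kill $g_{21}$. So $g_{21}=0$, and in the same way $g_{12}=0$. Therefore $g_{11}$ is invertible, commutes with $P$, and satisfies $g_{11}P'(0)=P'(c)g_{11}$. Now apply \ref{two}.
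\end{proof}

\subsection{The groups $G_c$}

Let $\Gamma$ act on $\Ga^d\times\Ga^d$ by
\[\rho_c(\gamma)(v,w)=(v,\ w+M_\gamma(c)v),\]
and let $G_c$ be the semidirect product $(\Ga^d\times\Ga^d)\rtimes\Gamma$. The subgroup $U\leq\Ga^{d_0}\leq\Ga^d$ is stable under each $M_\gamma(c)$. So $N_c=U\times U$ is a closed connected normal subgroup of $G_c$.

{\it Proof of Theorem 1:}

(A). The identity component and the component group are as stated. The derived group of $G_c$ is the central subgroup $0\times\Ga^d$, so $G_c$ has class two.

Write $M_\gamma(c)=M_\gamma'+M_\gamma''\tau$, where $M_\gamma'$ and $M_\gamma''$ are matrices over $k$. Let $v^{(p)}$ be the column of $p$th powers of the entries of $v$. Multiplying matrices shows that
\[(v,w)\gamma\longmapsto\begin{pmatrix}1&0&0&0\\v&I_d&0&0\\v^{(p)}&0&I_d&0\\w&M_\gamma'&M_\gamma''&I_d\end{pmatrix}\]
is a homomorphism $G_c\to GL_{3d+1}$. It is a closed immersion, because $v$, $w$ and the $\lambda_j(\gamma)$ appear among the entries. So $G_c$ is unipotent, and equations for $G_c$ and $N_c$ can be written down from $c$.

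(B). By \ref{lambda}, statement (i) says that $c\in\Lambda$.

(i) $\Rightarrow$ (ii). By (D1) there is a graph $L'\leq\Ga^{d_0}$ stable under $P$ and $P'(c)$. Then $L=L'\times\Ga^{d-d_0}$ is stable under every $M_\gamma(c)$, and $\Ga^d$ is the direct product of the algebraic groups $U$ and $L$. So $(L\times L)\rtimes\Gamma$ is a complement to $N_c$.

(ii) $\Rightarrow$ (iii). As $N_c$ is abelian, $G_c/N_c$ acts on it by conjugation. The group $G_c/N_c$ and this action involve only the diagonal blocks of the triangular family, so they are independent of $c$. If $N_c$ has a complement, then $G_c$ is isomorphic to the corresponding semidirect product. The same is true of $G_0$, since $Q$ is stable under $P$ and $P'(0)$. Hence $G_c\cong G_0$.

(iii) $\Rightarrow$ (i). An isomorphism $G_0\to G_c$ over $K$ induces some $\Psi\in GL_{2d}(R)$ on identity components, and some $\phi\in GL_3(\F_p)$ on component groups. The identity components are abelian, so
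\begin{equation}\label{psi}\Psi\rho_0(\gamma)=\rho_c(\phi\gamma)\Psi\qquad\text{for all }\gamma\in\Gamma.\end{equation}
Subtract $\Psi$ from both sides, and write $\Psi$ in blocks of size $d$:
\[\begin{pmatrix}g&y\\y'&h\end{pmatrix}\begin{pmatrix}0&0\\M_\gamma(0)&0\end{pmatrix}=\begin{pmatrix}0&0\\M_{\phi\gamma}(c)&0\end{pmatrix}\begin{pmatrix}g&y\\y'&h\end{pmatrix}.\]
With $\gamma=(1,0,0)$, the upper left block gives $y=0$. The same argument shows that $\Psi^{-1}$ is block lower triangular, so $g$ and $h$ are invertible. The lower left block gives $hM_\gamma(0)=M_{\phi\gamma}(c)g$ for all $\gamma$. By \ref{rigid}, $c\in\Lambda$.\qed

\section{Proofs of Corollaries 2, 4 and 5}\label{cors}

We now choose $S$ to be recursively enumerable but not recursive. By \ref{lambda}, no algorithm decides from $m$ whether $c_m\in\Lambda$.

\subsection{Proof of Corollary 2}

Take $G_0$ as the fixed group. An algorithm for either problem, applied to the groups $G_{c_m}$ and $N_{c_m}$, would decide membership of $S$ by Theorem 1.\qed

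\subsection{Proof of Corollary 4}

By \ref{two} and (\ref{conj}), the pairs $(P,P'(0))$ and $(P,P'(c))$ are simultaneously conjugate if and only if $c\in\Lambda$. This gives (i).

For (ii), consider the subgroups $\rho_c(\Gamma)$ of $GL_{2d}(R)$, which have order $p^3$. If $c\in\Lambda$, put $g=g_Z\oplus I_{d-d_0}$, with $g_Z$ as in (\ref{conj}). Then $g\oplus g$ conjugates $\rho_0(\Gamma)$ to $\rho_c(\Gamma)$. Conversely, any conjugating matrix $\Psi$ satisfies (\ref{psi}) for some $\phi\in GL_3(\F_p)$, and we have seen that this implies $c\in\Lambda$.\qed

\subsection{Proof of Corollary 5}

We use a device familiar from Birkhoff's problem \cite{Bir35} on subgroups of abelian $p$-groups.

Let $\WW_n$ be the additive group of Witt vectors $(x_0,\dots,x_{n-1})$ of length $n$; see \cite[II, \S6]{Ser79}. Let $\WW_n^{(j)}$ be the closed subgroup on which $x_0=\dots=x_{j-1}=0$. As $K$ is algebraically closed, its points are the multiples of $p^j$, and are also the points killed by $p^{n-j}$. The coordinate $x_j$ identifies the layer $\WW_n^{(j)}/\WW_n^{(j+1)}$ with $\Ga$. The Frobenius endomorphism acts on this layer as $\tau$, and multiplication by the Teichm\"uller lift of $a\in K$ acts as $a^{p^j}$. So every endomorphism of a layer lifts to an endomorphism of $\WW_n$.

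Put
\[G=\prod_{i=1}^5(\WW_{2i-1})^{d_0},\qquad G^+=\prod_{i=1}^5\bigl(\WW_{2i-1}^{(i-1)}\bigr)^{d_0},\qquad G^-=\prod_{i=1}^5\bigl(\WW_{2i-1}^{(i)}\bigr)^{d_0}.\]

\begin{claim} For $i\neq j$, every homomorphism $\WW_{2i-1}\to\WW_{2j-1}$ maps $\WW_{2i-1}^{(i-1)}$ into $\WW_{2j-1}^{(j)}$.\end{claim}
{\it Proof of claim:} The points of $\WW_{2i-1}^{(i-1)}$ are multiples of $p^{i-1}$ and are killed by $p^i$. If $j<i$, their images are multiples of $p^j$. If $j>i$, their images lie in $\WW_{2j-1}^{(2j-1-i)}$, and $2j-1-i\geq j$. The claim follows.

Hence each automorphism of $G$ preserves $G^+$ and $G^-$. It acts on $G^+/G^-=(\Ga^{d_0})^5$ factor by factor, through automorphisms $g_1,\dots,g_5$ of $\Ga^{d_0}$. Let $H_c$ be the preimage in $G^+$ of
\[L_c=\{(x,\ y,\ x+y,\ x+Py,\ x+P'(c)y):x,y\in\Ga^{d_0}\}.\]
This is a smooth closed connected $k$-subgroup of $G$, whose equations can be computed from $c$.

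Suppose that an automorphism of $G$ sends $H_0$ to $H_c$. Then $(g_1,\dots,g_5)$ sends $L_0$ to $L_c$. The third coordinate gives $g_3(x+y)=g_1x+g_2y$, so $g_1=g_2=g_3$; call this $g$. The last two coordinates give $g_4=g_5=g$, together with $gP=Pg$ and $gP'(0)=P'(c)g$. So $c\in\Lambda$ by \ref{two}.

Conversely, let $c\in\Lambda$, and take $Z$ and $g_Z$ as in (\ref{conj}). For each $i$, lift the entries of $Z$ from the layer $\WW_{2i-1}^{(i-1)}/\WW_{2i-1}^{(i)}$ to endomorphisms of $\WW_{2i-1}$. This lifts $g_Z$ to a block unitriangular endomorphism of $(\WW_{2i-1})^{d_0}$, which is an automorphism. The product of these five automorphisms sends $H_0$ to $H_c$.

Thus $H_c$ is the image of $H_0$ under an automorphism of $G$ if and only if $c\in\Lambda$, and the corollary follows.\qed

\end{document}
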